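# Exact low-filling phase boundary of the Kondo lattice model with a direct exchange interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the spin-1/2 Kondo lattice model with a direct antiferromagnetic exchange $K$ at filling $n\to0$, in every dimension $d\ge2$ and without a mean-field approximation. For Kondo couplings $J$ up to a constant independent of $n$, we prove that the energy to order $n^{1+2/d}$ is that of a ferromagnetic Fermi sea of screened polarons, which can coexist with the empty quantum antiferromagnet. This gives the critical line and the magnetization curve in closed form. Beyond the critical line the magnetization falls with the universal power $d/(d+2)$. A larger Kondo coupling destroys saturation by making the polarons heavier. For all other $J$ we determine the energy of the Fermi sea up to a constant factor.

## I. Introduction

In the Kondo lattice model a dilute band of electrons both polarizes and screens the localized moments. A direct antiferromagnetic exchange opposes the polarization. Kim, Kim and Hong [1] treated this competition by extending the mean-field theory of Lacroix and Cyrot [2]. They found an antiferromagnet at small Kondo coupling, followed by a screened ferromagnet whose magnetization disappears with exponent 1/2. Later mean-field [3] and dynamical mean-field [4] calculations support the coexistence of order and screening, but neither approximation is controlled in two or three dimensions.

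Much less is known exactly. A single electron orders all the moments and forms a spin polaron [5,6], and ferromagnetism has been derived in strong-coupling limits [7]. These results do not reach a positive density in $d\ge2$. With direct exchange, variational arguments for related models [8] and simulations with classical moments [9] suggest that the carriers collect in ferromagnetic domains. A comparison of trial states, however, cannot exclude spirals, skyrmion textures or small droplets.

Here we prove the missing lower bound, over all states of the quantum model. For $0<J\le J_*$ the critical exchange and the magnetization of the moments are

$$K_c\simeq\frac{2}{d+2}\,\frac{Z(J)\,n k_F^2}{d/4-e_{\rm AF}},\qquad \mu'\simeq\min\{1,(K_c/K)^{d/(d+2)}\}.$$

In these formulas $k_F$ is the Fermi momentum of spinless fermions, $1/Z(J)$ is the exact polaron mass, and $e_{\rm AF}$ is the ground-state energy per site of the Heisenberg antiferromagnet. The result is asymptotic in $n$, and we do not compute the constant $J_*>0$.

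The proof maps each electron to a hole moving through the spins, a mapping familiar at infinite coupling [10]. It also uses the Berezin–Li–Yau argument [11] with its remainder retained, as in Ref. [12], a path comparison [13], and the classical limit of averaged spins [14]. The main new step is an estimate that keeps the exact polaron mass in an arbitrary quantum spin background.

## II. Kondo polarons in a fluctuating magnetic background

**Model.** Take $N=nL^d$ electrons on the periodic hypercubic lattice of even side $L$, with $\epsilon_k=2\sum_i(1-\cos k_i)$ and

$$H=H_0+K\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y-h\sum_xS^z_x,\qquad H_0=\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}-J\sum_xc_x^\dagger\Pi_xc_x. \tag{1}$$

Here $\Pi_x=\frac14-\mathbf S_x\cdot\mathbf s$ projects the electron spin $\mathbf s$ and the moment at $x$ onto their singlet. At $h=0$ this is the model of Ref. [1] up to a constant, with $J=-J_K>0$ and $K=-J_{\rm af}\ge0$. The limit $L\to\infty$ is always taken first.

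Let $G(x-y)$ and $G_2(x-y)$ be the kernels of $G=(\epsilon+a)^{-1}$ and $G^2$. Both are positive and decay exponentially. Define $a>0$, $Z$ and $f$ by

$$\frac J2\Big[G(0)+\frac1a\Big]=1,\qquad Z=\frac1{1+a^2G_2(0)},\qquad f=\frac{1-aG(0)}{1+aG(0)}. \tag{2}$$

The one-electron ground-state energy is $-a$ [5]. As $J$ grows from 0 to $\infty$, $a$ increases, $Z$ decreases from 1 to 1/2, and $f$ decreases from 1 to 0. Constants $C$ may depend on $d$ and $J$.

**Hole representation.** For an $N$-electron state $\Psi$ put $\psi(x)=(c_{x\sigma}\Psi)_\sigma$. We call the index $\sigma$ the electron spin, and the other electrons are spectators. Write

$$\eta(x)=\frac{J}{a\sqrt Z}\Pi_x\psi(x)=\big(|\!\downarrow\rangle|\!\uparrow\rangle_x-|\!\uparrow\rangle|\!\downarrow\rangle_x\big)\otimes\eta_x .$$

The amplitude $\eta_x$ has a hole in place of the moment at $x$. Let $U_{xy}$ be the unitary that exchanges a hole at $y$ with the spin at $x$, with $U_{xx}=1$. Define

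$$\nabla_{xy}\eta=\eta_x-U_{xy}\eta_y,\qquad t(r)=a^2G(r),\qquad D=\tfrac12\sum_{x,y}t(x-y)\|\nabla_{xy}\eta\|^2,$$

and $\|\eta\|^2=\sum_x\|\eta_x\|^2$. A subscript $B$ restricts these sums to a set $B$.

By the algebra of singlets, $\Pi_x\eta(y)$ has hole amplitude $\frac12(1+\delta_{xy})U_{xy}\eta_y$. Hence, for real $g$,

$$\Big\|\sum_xg(x)\eta(x)\Big\|^2=\sum_xg(x)\Big[g(x)+\sum_yg(y)\Big]\|\eta_x\|^2-\tfrac12\sum_{x,y}g(x)g(y)\|\nabla_{xy}\eta\|^2. \tag{3}$$

Put $\psi'=\psi-JG\Pi\psi$. Completing the square and using Eq. (2) gives the exact identity

$$\langle H_0+aN\rangle=\langle\psi',(\epsilon+a)\psi'\rangle+J\langle\Pi\psi,(1-JG)\Pi\psi\rangle=\langle\psi',(\epsilon+a)\psi'\rangle+ZD. \tag{4}$$

Let $B$ be a cube with side $R$ and $V=R^d$ sites, and let the hole be in $B$. We call *sector $m$* the subspace in which the remaining spins of $B$ have total spin $(V-1)/2-m$.

**Lemma 1.** *One has $\sum_x\|\nabla_{x,x+r}\eta\|^2\le C|r|^2D$ and $\sum_{x,y\in B}\|\nabla_{xy}\eta\|^2\le CR^{d+2}D_B$. In sector $m$, the latter sum is at least $2m\|\eta\|_B^2$.*

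*Proof.* Join $x$ to $y$ by a lattice path with contents $(\circ,s_1,\dots,s_k)$, where $\circ$ is the hole. Walk the hole to the last site but one. Repeat the move $(s,\circ,s_k)\to(s,s_k,\circ)\to(\circ,s_k,s)$ until the hole is back at $x$, and then walk it to $y$.

The result is $(s_k,s_1,\dots,s_{k-1},\circ)$. Thus $U_{yx}$ is a product of at most $4k$ jumps of length at most 2, and each pair of sites is used a bounded number of times. Choose paths that change one coordinate at a time, so that each pair lies on $O(R^{d+1})$ paths in $B$. Cauchy–Schwarz gives both upper bounds.

The map $T\eta=\sum_{x\in B}\eta(x)$ satisfies $TT^\dagger=2\sum_{x\in B}\Pi_x$. In sector $m$ this operator has eigenvalues $V+1-m$ and $m+1$, and the first is the larger. Equation (3) with $g=1_B$ gives the lower bound. ∎

**Pauli principle for polarons.** Put $\ell=n^{-1/d}$. Suppose that $\Psi$ is translation invariant and $\langle H_0+aN\rangle=O(N/\ell^2)$. The dressed operator $b(x)=2a\sqrt Z\,\Pi_x\sum_yG(x-y)c_y$ then satisfies

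$$\|\eta\|^2=N+o(N),\qquad \sum_x\|b(x)\Psi-\eta(x)\|^2=O(N/\ell^2). \tag{5}$$

To see this, insert $\psi=\psi'+a\sqrt Z\,G\eta$. Apart from the contribution of $\psi'$, Eq. (3) gives $N=\|\eta\|^2-\frac12a^2Z\sum G_2\|\nabla\eta\|^2$. Likewise $b(x)\Psi$ has hole amplitude $\eta_x-a^2Z\sum_yG_2(x-y)\nabla_{xy}\eta$. Equation (4) and Lemma 1 bound all the corrections.

For a smooth, compactly supported spinor $u$ on $\mathbb R^d$, let $u_\ell(x)=\ell^{-d/2}u(x/\ell)$. Put $\eta(u)=\sum_xu_\ell(x)^\dagger\eta(x)$ and $b(u)=\sum_xu_\ell(x)^\dagger b(x)=\sum_jT_jc_j$, where $j=(y,\sigma)$. Then

$$\{b(u),b(u)^\dagger\}=\sum_jT_jT_j^\dagger+\sum_{j,j'}[T_{j'}^\dagger,T_j]\,c_{j'}^\dagger c_j .$$

For a unit spinor $e$ we have $e^\dagger\Pi_xe\le\frac12$, and $\|\Pi_x\Pi_{x'}\|=\frac12$ for $x\ne x'$. Therefore

$$e^\dagger\Big[\sum_xG(x-y)\Pi_x\Big]^2e\le\frac{G_2(0)}2+\frac{a^{-2}-G_2(0)}4=\frac1{4a^2Z},$$

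and the first sum is at most $\|u\|^2+o(1)$. The commutators have norm at most $C\sum_x|u_\ell(x)|^2G(x-y)G(x-y')$. If $F$ is bounded and acts only on the moments, the second sum thus has expectation $O(n)$ in $F\Psi$. It follows that

$$\|b(u)F\Psi\|^2\le\|u\|^2\|F\Psi\|^2+o(1). \tag{6}$$

**The slowly varying amplitude.** Let $B$ be centered at $z$, with total moment $\mathbf S_B$ of spin $S_B$. Fix an integer $m_0$, and let $\chi_z$ project onto $S_B\ge V/2-m_0$. Let $\mathsf P_z$ be $\chi_z$ times the projector onto states in which $\mathbf S_B+\mathbf s$ has spin $S_B-\frac12$. With tr denoting the trace over the electron spin,

$$\operatorname{tr}\mathsf P_z\le\chi_z,\qquad \operatorname{tr}(\mathbf s\,\mathsf P_z)=-\chi_z\mathbf S_B/(2S_B+1). \tag{7}$$

Choose a smooth $w\ge0$ of integral 1, compactly supported inside the unit cube, and put $w_R(x)=R^{-d}w(x/R)$. Define

$$\Phi(z)=\sum_xw_R(x-z)\eta(x),\qquad X_i=\Phi(z+e_i)-\Phi(z)=\sum_xg_i(x)\eta(x).$$

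The functions $g_i$ have zero sum and size $O(R^{-d-1})$. Let $D_w$ be $D_B$ with the extra weight $w_R(x-z)$.

**Lemma 2.** *Fix $m_0$ and $0<\delta<1$. For large $R$, with $C$ independent of $m_0$ and $\delta$,*

$$\sum_i\big(\|\mathsf P_zX_i\|^2+f\|(\chi_z-\mathsf P_z)X_i\|^2\big)\le(1+\delta)D_w+\delta R^{-d}D_B+CR^{-2d-2}\|\eta\|_B^2. \tag{8}$$

The coefficient 1 of the first term is what preserves the polaron mass. The second term measures the cost of a spin texture.

*Proof.* Set $z=0$. Both sides are rotation invariant and additive over sectors, and the left side vanishes for $m>m_0$. It suffices to consider a highest-weight amplitude $\eta(x;Y)$, with the hole at $x$ and down spins on a set $Y$ of size $m\le m_0$.

Let $X^\uparrow$ and $X^\downarrow$ be the parts of $X_i$ in which the hole is filled by an up or a down spin. The Clebsch–Gordan coefficients give

$$\|\mathsf PX_i\|^2=(1+O(1/V))\|X^\uparrow\|^2,\qquad \|(\chi-\mathsf P)X_i\|^2\le\|X^\downarrow\|^2 .$$

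The form $D_B$ consists of *hops* $|\eta(x;Y)-\eta(x';Y)|^2$ and *exchanges* $|\eta(x;W\cup y)-\eta(y;W\cup x)|^2$, where $|W|=m-1$. Call a quantity negligible if it is $o(R^{-d})D_B+o(R^{-2d-2})\|\eta\|_B^2$. A vector of negligible squared norm can be dropped at the price of a factor $1+\delta$. We rename $\delta$ at the end.

Fix a large $\rho$ and restrict the steps to $0<|r|\le\rho$. Expanding the Fourier transform of $t$ shows that $\frac12\sum_rt(r)r_ir_j\to\delta_{ij}$ as $\rho\to\infty$. For a scalar function $F$ on $B$ with mean $\bar F$ and lattice gradient $\nabla F$, we use

$$\|F-\bar F\|^2\le CR^2\|\nabla F\|^2,\qquad \max|F-\bar F|^2\le CR\|\nabla F\|^2. \tag{9}$$

For any set $E$ of bounded size,

$$\sum_i\Big|\sum_xg_iF\Big|^2\le\frac{1+\delta}2\sum_r\sum_{x\notin E}t(r)w_R(x)|F(x+r)-F(x)|^2+o(R^{-d})\|\nabla F\|^2. \tag{10}$$

Indeed, $\sum_ir_ig_i(x)$ equals $w_R(x-r)-w_R(x)$ up to a zero-sum function of size $O(R^{-d-2})$, which Eq. (9) controls. Now sum by parts. Jensen's inequality handles $x\notin E$, and the sites in $E$ cost $O(R^{-2d})\|\nabla F\|^2$.

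*The up part.* Take $F(x)=\eta(x;Y)$, extended to $Y$ by its value at a nearest site outside $Y$. Since $t>0$, we have $\sum_Y\|\nabla F\|^2=O(D_B)$. By Eq. (9), the added terms $x\in Y$ are negligible. Apply Eq. (10) with $E$ the set of sites within $2\rho$ of $Y$. This bounds $\sum_i\|X^\uparrow\|^2$ by those hops in $D_w$ whose ends are both farther than $\rho$ from $Y$.

*The down part.* Expanding the square,

$$\|X^\downarrow\|^2=\sum_{x,Y}|g_i(x)\eta(x;Y)|^2+\sum_W\sum_{x\ne y}g_i(x)g_i(y)\,\eta(x;W\cup y)^*\eta(y;W\cup x).$$

The first sum is at most $CR^{-2d-2}\|\eta\|_B^2$. In the second, replace $\eta(x;Y)$ by its mean $\bar\eta(Y)$ over $x$. The change is at most $CmR^{-2d-2}\|\eta\|_B\|\eta-\bar\eta\|_B$. By Eq. (9), this is at most $R^{-2d-2}\|\eta\|_B^2$ plus a negligible term. What remains is at most $\sum_W|\sum_{y\notin W}g_i(y)\bar\eta(W\cup y)|^2$.

We now work on the subcube at distance $\rho$ from the boundary of $B$, which contains the support of $g_i$. For $y$ farther than $2\rho$ from $W$, put

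$$F_W(y)=\frac1{t_*}\sum_rt(r)\,\eta(y+r;W\cup y),\qquad t_*=\sum_rt(r),$$

and extend $F_W$ by nearest values. The second bound in Eq. (9) lets us replace $\bar\eta(W\cup y)$ by $F_W(y)$ with negligible error. The amplitudes entering $F_W$ at nearby sites are joined by two hops and one exchange, so $\sum_W\|\nabla F_W\|^2=O(D_B)$.

Let $\alpha_r(y)=\eta(y+r;W\cup y)-F_W(y)$. For $y$ farther than $3\rho$ from $W$,

$$F_W(y+r)-F_W(y)=\alpha_r(y)-\alpha_{-r}(y+r)+\big[\eta(y;W\cup(y+r))-\eta(y+r;W\cup y)\big].$$

With $\tau=t(0)/t_*$, its square is at most

$$(1+2\tau)\Big(|[\cdots]|^2+\tau^{-1}|\alpha_r(y)|^2+\tau^{-1}|\alpha_{-r}(y+r)|^2\Big).$$

The bracket is an exchange. Counting the walks from $r$ to $r'$ that visit the origin gives $G(r)G(r')\le G(0)G(r-r')$. Hence

$$\frac1\tau\sum_rt(r)|\alpha_r(y)|^2\le\frac12\sum_{r,r'}t(r-r')\,|\eta(y+r;W\cup y)-\eta(y+r';W\cup y)|^2 .$$

These are hops within $\rho$ of the down spin at $y$. None is counted twice, because $y$ is farther than $2\rho$ from the other down spins. The weight $w_R$ varies by only $O(R^{-d-1})$ over such a hop.

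Equation (10) therefore bounds $\sum_i\|X^\downarrow\|^2$, up to the errors above, by $1+2\tau$ times terms of $D_w$ that were not used for $X^\uparrow$. Finally, $(1+2\tau)^{-1}\to f$ as $\rho\to\infty$. ∎

**Textures in the continuum.** Let $\omega_d$ be the volume of the unit ball and $p=-i\nabla$. Put

$$L_d=\frac{2\omega_d}{(d+2)(2\pi)^d},\qquad A_d=\frac{4\pi^2d}{d+2}\,\omega_d^{-2/d}.$$

**Lemma 3.** *There is $\beta=\beta(d)\in(0,1)$ with the following property. Let $P(x)$ be a measurable field of projections of rank at most one on $\mathbb C^2$, nonzero exactly on a bounded set $\Omega$, and put $Q=1-P$. Let $0\le\gamma\le1$ act on $L^2(\mathbb R^d;\mathbb C^2)$, with $\gamma=P\gamma P$ and $\operatorname{Tr}\gamma(1+p^2)<\infty$. Then for $\nu>0$,*

$$\operatorname{Tr}\gamma(p^2-\nu)+L_d\nu^{1+d/2}|\Omega|\ge\beta\sum_i\|Qp_i\gamma^{1/2}\|_2^2+\beta\nu^{d/2}\!\int\min(q^2,\nu)|\hat P(q)|^2dq .$$

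*Proof.* Scale to $\nu=1$. Since $\operatorname{Tr}P(1-p^2)_+=L_d|\Omega|$, the left side equals

$$\Xi=\operatorname{Tr}\gamma(p^2-1)_++\operatorname{Tr}(P-\gamma)(1-p^2)_+ ,$$

where $0\le P-\gamma\le1$. Let $E^-$ and $E^+$ project onto $p^2<1-s$ and $p^2>1+s$. Writing $P=\gamma+(P-\gamma)$ gives

$$\|E^-PE^+\|_2^2\le2\operatorname{Tr}\gamma E^++2\operatorname{Tr}(P-\gamma)E^- .$$

Integration over $0<s<1$ yields $\int I(q)|\hat P(q)|^2dq\le C\Xi$, with

$$I(q)=\int\min\{(1-k^2)_+,((k+q)^2-1)_+\}\,dk .$$

For $|q|\le1$ the integrand is at least $|q|/4$ where $k\cdot q\ge|q|/2$ and $|q|/4\le1-k^2\le|q|/2$. For $|q|\ge1$ it is at least $1/4$ where $k\cdot q\ge0$ and $1/4\le k^2\le1/2$. Thus $I(q)\ge\min(q^2,1)/C$.

Next let $\pi_i(p)$ be smooth, compactly supported and equal to $p_i$ for $|p|\le2$. Then $\|(p_i-\pi_i)\gamma^{1/2}\|_2^2\le C\Xi$. Since $QP=0$,

$$\|Q\pi_i\gamma^{1/2}\|_2^2\le\|[\pi_i,P]\|_2^2\le C\int\min(q^2,1)|\hat P(q)|^2dq\le C\Xi .\qquad ∎$$

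## III. Results and discussions

Put $K=\kappa n^{1+2/d}$ and $h=\lambda n^{1+2/d}$, with $\kappa,\lambda\ge0$ fixed. Let $e_H(\kappa,\lambda)$ be the ground-state energy per site of $\kappa\sum\mathbf S_x\cdot\mathbf S_y-\lambda\sum S_x^z$, so that $e_{\rm AF}=e_H(1,0)$. Define

$$\Delta=\frac{\kappa d}4-\frac\lambda2-e_H\ge0,\qquad \mathcal E(Z)=e_H+\min_{0<v\le1}\big(ZA_dv^{-2/d}+\Delta v\big). \tag{11}$$

At $\lambda=0$ the unique minimizer is

$$v_*=\min\{1,(\kappa_c/\kappa)^{d/(d+2)}\},\qquad \kappa_c=Z(J)\kappa_0,\qquad \kappa_0=\frac{2A_d}{d\,(d/4-e_{\rm AF})}. \tag{12}$$

Let $\theta=\min\{1,f/(1-\beta)\}$, and define $J_*>0$ by $f(J_*)=1-\beta$.

**Theorem.** *Let $d\ge2$, and let $e$ be the ground-state energy per site of Eq. (1). Take $n\to0$ at fixed $J$, $\kappa$ and $\lambda$.*

*(a) For every $J>0$, all limit points of $(e+an)/n^{1+2/d}$ lie between $\mathcal E(\theta Z)$ and $\mathcal E(Z)$. For $J\le J_*$ the limit is $\mathcal E(Z)$.*

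*(b) For $J\le J_*$, the magnetization $\mu'=2\langle S^z_x\rangle$, averaged over $x$, tends to $v_*$ when $n\to0$ is followed by $\lambda\downarrow0$.*

*(c) For $J\le J_*$ and $h=0$, let $\mathbf m$ be the average moment of a cube of side $\Lambda\ell$, for any fixed $\Lambda$. Averaged over the position of the cube, $\liminf\langle\mathbf m^2\rangle\ge v_*/4$.*

**Upper bound.** By Weyl's law, for large $N_0$ there is a normalized antisymmetric function $\Theta$ of $N_0$ points in the unit cube with

$$\int|\nabla\Theta|^2\le(1+\delta)A_dN_0^{1+2/d}.$$

We may take $\Theta$ smooth and supported away from the boundary. It can also vanish near coincident points, which form a set of zero capacity for $d\ge2$.

In a cube of side $L_0\simeq(N_0v/n)^{1/d}$ with all moments up, create $N_0$ polarons with amplitude $\Theta(\cdot/L_0)$. A polaron at $x$ is created by

$$a\sqrt Z\sum_{|y-x|\le\sqrt{L_0}}G(y-x)\big(c^\dagger_{y\downarrow}-S_x^-c^\dagger_{y\uparrow}\big).$$

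The clouds are separated by distances of order $L_0$, so the norm and the energy reduce to one-polaron kernels. Put $G_k=(\epsilon_k+a)^{-1}$ and $\bar G_k=[G(0)+G_k]/2$. Up to truncation errors exponentially small in $\sqrt{L_0}$, the kernels of the norm and of $H_0+aN$ have the symbols

$$a^2Z[G_k^2+G_2(0)]=1+O(k^2),\qquad 2a^2Z\,\bar G_k(1-J\bar G_k)=Zk^2+O(k^4).$$

Fill a slab of volume fraction $v$ with such cubes, and put the Heisenberg ground state in the rest of the lattice. Only a fraction $O(n)$ of the moments in the slab is reversed. Letting $n\to0$ and then $\delta\to0$ gives the upper bound in (a).

**Lower bound.** Take a sequence $n\to0$, with $L$ so large that finite-size corrections are negligible. Average a ground state over translations and purify it with a spectator. The upper bound gives $\langle H_0+aN\rangle=O(N/\ell^2)$, so Eqs. (5) and (6) apply.

*Step 1: the small cubes.* Choose $R^{d+2}\simeq\sqrt{m_0}\,\ell^2$. Let $m_0\to\infty$ and $\delta\to0$ so slowly that Lemma 2 applies, $m_0/R\to0$ and $R/\ell\to0$. Then

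$$\sum_z\|\Phi\|^2=N+o(N),\qquad\sum_z\|\nabla\Phi\|^2=O(N/\ell^2),\qquad\sum_z\|(1-\mathsf P_z)\Phi\|^2=o(N), \tag{13}$$

$$\sum_z\big(\|\mathsf P_z\nabla\Phi\|^2+f\|(\chi_z-\mathsf P_z)\nabla\Phi\|^2\big)\le D+o(N/\ell^2). \tag{14}$$

Equation (14) is Eq. (8) summed over $z$. The first two statements in Eq. (13) follow from Eqs. (3) and (5) and Lemma 1.

For the third, Lemma 1 shows that the sectors $m\ge m_0$ contribute at most $CR^{d+2}D/m_0=o(N)$. In a lower sector at highest weight,

$$\|(1-\mathsf P)\Phi\|^2\le\|\Phi^\downarrow\|^2\le Cm_0R^{-2d}\|\eta\|_B^2 .$$

These terms also sum to $o(N)$.

*Step 2: the classical limit.* For smooth, compactly supported Hermitian matrix functions $g$, define

$$M(g)=\ell^{-d}\sum_z\operatorname{tr}[g(z/\ell)\mathsf P_z].$$

These operators are bounded. Their commutators with one another and with any $\Pi_x$ are $O((R/\ell)^d)$. Pass to a subsequence on which $\langle\Psi,F\Psi\rangle$ and $\langle\eta(u),F\eta(u')\rangle$ converge for all polynomials $F$ in the $M(g)$ and all $u,u'$. Countable dense families suffice.

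The first limit is a state on a commutative algebra. By the spectral theorem it is the expectation $\mathbb EF$ for a random field $M(x)$, with $0\le M\le1$ and $\operatorname{tr}M\le1$.

Since $\|[F,b(u)]\Psi\|=O((R/\ell)^d)$, Eqs. (5) and (6) give $\|F\eta(u)\|^2\le\|u\|^2\|F\Psi\|^2+o(1)$. By the Radon–Nikodym theorem, the second limit is therefore $\mathbb E[F\langle u',\gamma u\rangle]$ for a random operator $0\le\gamma\le1$. The law of $(M,\gamma)$ is translation invariant.

By Eq. (13) and translation invariance, $\Phi_\ell(x)=\ell^{d/2}\Phi(\ell x)$ has norm $1+o(1)$ and is uniformly Lipschitz. It lies within $O(s)$ of its mollification at scale $s$, whose components have the form $\eta(u)+o(1)$. Inner products of $\Phi_\ell(x)$ thus converge to those of the kernel $\Gamma(x)=\gamma^{1/2}(x,\cdot)$. This kernel is Lipschitz in mean square, and $\mathbb E|\Gamma(x)|^2=1$.

Freezing $\Phi_\ell$ on cells of size $s$ shows that spatial averages of $\langle\Phi_\ell,\mathsf P\Phi_\ell\rangle$ converge to $\mathbb E\langle\Gamma,M\Gamma\rangle$. The last part of Eq. (13) then gives $M\Gamma=\Gamma$.

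Let $P(x)$ project onto the eigenvalue 1 of $M(x)$. Put $\Omega=\{P\ne0\}$ and $v=\operatorname{Prob}(x\in\Omega)$. Because $\operatorname{tr}M\le1$, the rank of $P$ is at most one, and $M=P$ on $\Omega$. We have $\Gamma=P\Gamma$, so $v>0$ and $\nabla\Gamma=0$ almost everywhere outside $\Omega$.

*Step 3: the energy of the electrons.* Let $\mathcal D=\lim\ell^2D/N$ along a further subsequence. Take test fields $\xi_i(x)$, supported in the unit cube, whose components are finite sums of terms $g(x)F\eta(u)$.

Split $\langle\xi,\nabla\Phi_\ell\rangle$ with the projectors $\mathsf P$, $\chi-\mathsf P$ and $1-\chi$. Apply Cauchy–Schwarz, Eqs. (13) and (14), and $1-\chi\le1-\operatorname{tr}\mathsf P$. The left side converges after summation by parts, and we obtain

$$2\operatorname{Re}\mathbb E\!\int\!\langle\xi,\nabla\Gamma\rangle\le\mathcal D+\mathbb E\!\int\!\Big\langle\xi,\Big(M+\frac{1-M}f\Big)\xi\Big\rangle+C\Big[\mathbb E\!\int(1-\operatorname{tr}M)|\xi|^2\Big]^{1/2}.$$

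By density we may take $\xi=(P+fQ)\nabla\Gamma$ on the unit cube. This field vanishes outside $\Omega$, so the last term is zero and

$$\mathcal D\ge\mathbb E\big(|P\nabla\Gamma|^2+f|Q\nabla\Gamma|^2\big)\ge\theta\,\mathbb E\big(|\nabla\Gamma|^2-\beta|Q\nabla\Gamma|^2\big).$$

Restrict $P$ to a large cube, and cut $\Gamma$ off smoothly in a layer of width one inside its boundary. Apply Lemma 3, take the expectation and divide by the volume. The layer drops out as the cube grows.

Choose $\nu$ to maximize $\nu-L_dv\nu^{1+d/2}$, whose maximum is $A_dv^{-2/d}$. Since $|e^{iq\cdot y}-1|^2\le C_y\min(q^2,\nu)$, for every $y$ there is $\beta_y>0$ such that

$$\mathcal D\ge\theta A_dv^{-2/d}+\beta_y\,\mathbb E|P(x+y)-P(x)|^2. \tag{15}$$

*Step 4: the energy of the moments.* In units of $n^{1+2/d}$, the exchange and Zeeman energy of an isolated cube commutes with $\chi$ and is at least $V(e_H-o(1))$. On the range of $\chi$ it is at least $V(\kappa d/4-\lambda/2-o(1))$, because a highest-weight state there has at most $m_0$ reversed spins.

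Averaging over cubes, the energy per site is at least $e_H+\Delta\langle\chi\rangle-o(1)$. By Eq. (7), $\liminf\langle\chi\rangle\ge\mathbb E\operatorname{tr}M\ge v$. Together with Eqs. (4) and (15), this proves (a).

**Magnetization.** For $\kappa>0$, Gaussian domination [15] applied to a uniform field reads

$$0\le e_H(\kappa,0)-e_H(\kappa,\lambda)\le\frac{\lambda^2}{8d\kappa}.$$

The right derivative of $\mathcal E(Z)$ at $\lambda=0$ is therefore $-v_*/2$. For $\kappa=0$ this follows directly from $e_H=-\lambda/2$. The ground-state energy is concave in $\lambda$, so differentiating (a) gives (b).

For (c), equality of the two bounds forces $v=v_*$ and makes the last term of Eq. (15) vanish for every $y$. Thus $P$ is almost surely constant in space, and it is nonzero with probability $v_*$.

Include $\mathbf m$ among the asymptotically commuting operators of Step 2. By Eq. (7), its limit differs from the cube average of $-\operatorname{tr}(\mathbf sM)$ by at most half the cube average of $1-\operatorname{tr}M$. Hence $|\mathbf m|=1/2$ whenever $P\ne0$, which proves (c). ∎

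**Coexistence with screening.** By Eq. (5), the probability that an electron forms a singlet with the moment on its site tends to $2a^2Z/J^2$. Since $aG_2(0)\le G(0)$,

$$\frac{2a^2Z}{J^2}=\frac{[1+aG(0)]^2}{2[1+a^2G_2(0)]}\ge\frac{1+aG(0)}2>\frac12 .$$

An electron that is not entangled with the moment cannot exceed 1/2, so screening is present for every $J$. Local order is also present for every $J$. The two energy bounds give

$$\liminf\langle\chi\rangle\ge\Big[\frac{\theta ZA_d}{ZA_d+\Delta}\Big]^{d/2},$$

so a positive fraction of cubes of diverging size is saturated.

**The phase boundary.** A comparison of two uniform states, as in Ref. [1], balances $K$ against an energy of order $n$ per site. Equation (12) shows that saturation is lost much earlier, at $K_c\propto n^{1+2/d}$. Beyond this line the electrons occupy ferromagnetic regions of volume fraction $v_*$, which are large compared with their spacing. The magnetization is then linear in $n$ and proportional to $K^{-d/(d+2)}$.

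The Kondo coupling also drives a transition. For $Z(J_*)\kappa_0<\kappa<\kappa_0$, the equation $Z(J_c)=\kappa/\kappa_0$ has a unique solution, and

$$\mu'=1\quad(0<J\le J_c),\qquad \mu'=\Big[\frac{Z(J)}{Z(J_c)}\Big]^{d/(d+2)}\quad(J_c\le J\le J_*).$$

Stronger screening makes the polarons heavier, so their Fermi pressure can no longer keep the antiferromagnet out. At small $J$ one has $a\simeq J/2$, with $G_2(0)\simeq1/(4\pi a)$ in two dimensions and $G_2(0)\simeq1/(8\pi\sqrt a)$ in three. As $\kappa\uparrow\kappa_0$, this gives

$$J_c\simeq8\pi(1-\kappa/\kappa_0)\quad(d=2),\qquad J_c\simeq2\,[8\pi(1-\kappa/\kappa_0)]^{2/3}\quad(d=3).$$

## IV. Conclusion

We have determined the low-filling energy, critical line and magnetization curve of the quantum Kondo lattice with direct exchange for $0<J\le J_*$ and $d\ge2$. Ferromagnetism coexists with screening, and saturation ends through phase separation at a line fixed by the polaron mass.

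Three questions remain open. For $J>J_*$ our two energy bounds do not meet. We prove order over any fixed number of electron spacings as $n\to0$, but not long-range order at fixed $n$. Finally, $J$ is held fixed, so the theorem does not cover $J\lesssim k_F^2$ or a singlet transition at a coupling that diverges as $n\to0$.
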